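\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=60pt,vmargin=65pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=0.15cm,label=\upshape(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\Z_{\geq 0}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\T}{\mathtt{T}}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{MainTheorem}[equation]{Main Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\begin{document}

\title[A short proof of fractal growth for $SL_2$]{A short proof of the fractal
growth rate for tensor powers of the two dimensional space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulembier, Etingof, Ostrik and Tubbenhauer determined, up to a bounded factor,
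how many indecomposable summands the tensor powers of the vector representation
of $SL_2$ have in prime characteristic. We give a short proof of their theorem,
for all primes at once. Its estimates use only Markov's inequality and
geometric series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bk$ be an infinite field and let $SL_2(\bk)$ act on $V=\bk^2$.
For $n\in\N$, decompose $V^{\otimes n}$ into indecomposable representations
and write $b_n$ for the number of summands, counted with multiplicity.
This number depends on $\bk$ only through its characteristic.
A general result of \cite{COT} gives $\sqrt[n]{b_n}\to2$, so what remains to be
understood is the size of $b_n/2^n$.

\subsection{The main theorem}

The answer depends on the characteristic.

\begin{Example}\label{E:Intro}
In characteristic zero $b_n=\binom{n}{\lfloor n/2\rfloor}$, and $b_n/2^n$ has
order $n^{-1/2}$. In characteristic two the sequence starts
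$1,1,1,3,3,9,9,29,29,\dots$, and $b_n/2^n$ has order $n^{-0.7075\ldots}$.
\end{Example}

In the rest of the paper $\bk$ has characteristic $p>0$, and we put
\begin{gather*}
t_p:=\frac12\log_p\Big(\frac{p+1}{2}\Big)-1.
\end{gather*}
We give a new proof of the main theorem of \cite{CEOT}.

\begin{MainTheorem}\label{T:Main}
For every prime $p$ there are constants $C_1,C_2\in\R_{>0}$, depending only on
$p$, such that
\begin{gather*}
C_1\cdot n^{t_p}\cdot2^n\leq b_n\leq C_2\cdot n^{t_p}\cdot2^n
\quad\text{for all }n\geq1.
\end{gather*}
\end{MainTheorem}

\begin{Remark}\label{R:Earlier}
We know of three earlier proofs.
The one in \cite{CEOT} covers all primes. It combines the asymptotic theory of
Mahler functions, the Tauberian theorem of de Haan--Stadtm\"uller, and the
inequality $b_{n+2}\leq4b_n$, which needs a long positivity computation.
For $p=2$, Larsen \cite{La} uses partial fractions and compares iterated
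convolutions with convolutions of a theta function.
For odd $p$, Lahiri and Sheu \cite{LS} use Mellin transforms and singularity
analysis, and then a heat kernel argument for the strict positivity that the
lower bound requires.
The last two papers prove more than Theorem~\ref{T:Main}: they find an
asymptotic formula, as does \cite{CEOT} for $p=2$.
Sheu \cite{Sh} extends Theorem~\ref{T:Main} to other tilting representations
for odd $p$, taking the theorem itself as an input.

None of this analysis is needed below. We import only the standard facts on
tilting representations listed in Section~\ref{SS:Recursion}.
\end{Remark}

\subsection{Proof outline of Theorem~\ref{T:Main}}

The idea is to estimate pieces of $b_n$ that are easier to control than $b_n$
itself. Say that a summand of highest weight $m-1$ has \emph{level} $r$ if
$p^r\leq m<p^{r+1}$, and let $b_{n,r}$ count the summands of $V^{\otimes n}$ of
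level $r$. For fixed $r$, the generating function of the $b_{n,r}$ is a finite
product of rational functions, see Section~\ref{S:Gen}.

Now regard $n\mapsto b_{n,r}/2^n$ as a measure on $\N$. In
Section~\ref{S:Mono} we read off three things from the product.
The total mass is $(p-1)(\frac{p+1}{2})^r$, the mean is $O(p^{2r})$, and
\begin{gather}\label{Eq:Key}
b_{n+2,r}\geq4\cos^2\Big(\frac{\pi}{2p^r}\Big)\cdot b_{n,r}.
\end{gather}
By \eqref{Eq:Key}, the measure loses at most a constant factor over a distance
of order $p^{2r}$. So the mass is spread out over a window of that length, and
the levels with $p^{2r}$ close to $n$ contribute about
$(\frac{p+1}{2})^rp^{-2r}\approx n^{t_p}$ to $b_n/2^n$.
Section~\ref{S:Main} turns this into both bounds.

\begin{Remark}\label{R:Credit}
The product in Theorem~\ref{T:Gen} is known. Such formulas go back to Erdmann
\cite{Er}, and versions appear in \cite{CEOT,La,Sh,LS}. Our derivation starts,
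as in \cite{CEOT}, by applying a counting functional to $1/(z-x)$, but a
telescoping sum replaces their averaging over roots of unity.

Sorting summands by the position of the leading digit, and treating the
factors as measures, are both part of Larsen's method \cite{La}. The
factorization \eqref{Eq:Roots} is used there to get partial fractions, and in
\cite{CEOT} to get positivity. It is an instance of the classical description
of birth-and-death passage times by geometric random variables, see \cite{Fi}.
Passing from sums to single terms by monotonicity is also a classical device,
and \cite{CEOT} applies it to the whole sequence $b_n/2^n$.

What is new here, as far as we know, is the use of \eqref{Eq:Key}. It is
immediate from \eqref{Eq:Roots}, and together with one first moment it replaces
all the analysis in Remark~\ref{R:Earlier}.
\end{Remark}

\subsection{Odds and ends}

The constants that we obtain are effective, but we make no attempt to optimize
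them. Our argument does not see the oscillation of $b_n/(n^{t_p}\cdot2^n)$,
for which we refer to \cite{CEOT,La,LS}.

\section{Generating function}\label{S:Gen}

In this section we count the summands of each level.

\subsection{The functions \texorpdfstring{$H_r$}{Hr}}

For $m\in\N$, define the rescaled Chebyshev polynomials
$\chi_m,\psi_m\in\Z[x]$ by
\begin{gather*}
\chi_m(u+u^{-1})=\frac{u^m-u^{-m}}{u-u^{-1}},\qquad
\psi_m(u+u^{-1})=u^m+u^{-m}.
\end{gather*}
They are monic for $m\geq1$, and both families satisfy $xf_m=f_{m+1}+f_{m-1}$.
The definition also gives
\begin{gather*}
\psi_m(\psi_l)=\psi_{ml},\quad \chi_m(\psi_l)\cdot\chi_l=\chi_{ml},\quad
\chi_m(2)=m,\quad\psi_m(2)=2,\quad\psi_m'(2)=m^2.
\end{gather*}
With $b_{n,r}$ as in the introduction we have $b_n=\sum_{r\geq0}b_{n,r}$. Put
\begin{gather*}
H_r(z):=\sum_{n\geq0}b_{n,r}z^{-n-1},\qquad
d(z):=\frac{\chi_1(z)+\dots+\chi_{p-1}(z)}{\chi_p(z)}.
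\end{gather*}
Rational functions of $z$ are always expanded in powers of $z^{-1}$.
The section is spent proving:

\begin{Theorem}\label{T:Gen}
We have
\begin{gather}\label{Eq:Rec}
H_0(z)=d(z),\qquad H_{r+1}(z)=\big(1+d(z)\big)\cdot H_r\big(\psi_p(z)\big),
\end{gather}
and therefore
\begin{gather}\label{Eq:Product}
H_r(z)=d\big(\psi_{p^r}(z)\big)\prod_{j=0}^{r-1}
\Big(1+d\big(\psi_{p^j}(z)\big)\Big).
\end{gather}
\end{Theorem}

\begin{Example}\label{E:Two}
For $p=2$ we have $d(z)=z^{-1}$ and $\psi_2(z)=z^2-2$. The first values of
$b_{n,r}$ given by \eqref{Eq:Product} are
\begin{gather*}
\begin{array}{c|ccccccccc}
n&0&1&2&3&4&5&6&7&8\\ \hline
r=0&1&0&0&0&0&0&0&0&0\\
r=1&0&1&1&2&2&4&4&8&8\\
r=2&0&0&0&1&1&5&5&20&20\\
r=3&0&0&0&0&0&0&0&1&1
\end{array}
\end{gather*}
and the column sums are the numbers in Example~\ref{E:Intro}.
\end{Example}

\subsection{Recursion relations}\label{SS:Recursion}

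Let $\T(i)$ be the indecomposable tilting representation of $SL_2$ of highest
weight $i\in\N$. We write characters as polynomials in $x=u+u^{-1}$, the
character of $V$. For $m\geq1$ let $\tau_m\in\Z[x]$ be the character of
$\T(m-1)$. It is monic of degree $m-1$, so the $\tau_m$ form a basis of $\Z[x]$.

The following facts hold for every prime $p$, see \cite[Sections 1 and 2]{Do}
or \cite[Chapter II.E]{Ja}.
\begin{enumerate}[label=(T\arabic*)]
\item Each $V^{\otimes n}$ is a direct sum of representations $\T(i)$.
\item We have $\tau_k=\chi_k$ for $1\leq k\leq p$, and
$\tau_{p+k}=\chi_p\psi_k$ for $1\leq k\leq p-1$.
\item (Donkin's formula.) For $m\geq1$ and $0\leq k\leq p-1$, the
representation $\T(pm+k-1)$ is the tensor product of $\T(p+k-1)$ with the
Frobenius twist of $\T(m-1)$. Hence
$\tau_{pm+k}=\tau_{p+k}\cdot\tau_m(\psi_p)$.
\end{enumerate}
Let $\nu_r\colon\Z[x]\to\Z$ be the linear map that sends $\tau_m$ to $1$ if
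$p^r\leq m<p^{r+1}$, and to $0$ otherwise. By (T1) we have
$b_{n,r}=\nu_r(x^n)$. For all $f\in\Z[x]$ and $0\leq k\leq p-1$ we also have
\begin{gather}\label{Eq:Nu}
\nu_0\big(\tau_{p+k}\cdot f(\psi_p)\big)=0,\qquad
\nu_{r+1}\big(\tau_{p+k}\cdot f(\psi_p)\big)=\nu_r(f).
\end{gather}
Indeed, it is enough to take $f=\tau_m$, and then \eqref{Eq:Nu} follows
from (T3).

\begin{Lemma}\label{L:Identity}
In $\Z[x]((z^{-1}))$ we have
\begin{gather*}
\frac{\chi_p(z)}{z-x}=\sum_{k=1}^{p-1}\chi_{p-k}(z)\,\tau_k(x)
+\sum_{k=0}^{p-1}\chi_{p-k}(z)\,\frac{\tau_{p+k}(x)}{\psi_p(z)-\psi_p(x)}.
\end{gather*}
\end{Lemma}

\begin{proof}
Let $f$ be either $\chi$ or $\psi$, and put
$D_k=\chi_{p-k+1}(z)f_k(x)-\chi_{p-k}(z)f_{k-1}(x)$. The three-term recursions
give $(z-x)\chi_{p-k}(z)f_k(x)=D_k-D_{k+1}$, so
\begin{gather*}
(z-x)\sum_{k=1}^{p-1}\chi_{p-k}(z)f_k(x)
=\chi_p(z)f_1(x)-\chi_{p-1}(z)f_0(x)-f_p(x).
\end{gather*}
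Insert $\chi_0=0$, $\chi_1=1$, respectively $\psi_0=2$, $\psi_1=x$, and use
$z\chi_p(z)-2\chi_{p-1}(z)=\psi_p(z)$. This yields
\begin{gather*}
\sum_{k=1}^{p-1}\chi_{p-k}(z)\chi_k(x)=\frac{\chi_p(z)-\chi_p(x)}{z-x},\qquad
\chi_p(z)+\sum_{k=1}^{p-1}\chi_{p-k}(z)\psi_k(x)
=\frac{\psi_p(z)-\psi_p(x)}{z-x}.
\end{gather*}
By (T2), the two sums in the lemma are therefore
$\big(\chi_p(z)-\chi_p(x)\big)/(z-x)$ and $\chi_p(x)/(z-x)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T:Gen}]
In Lemma~\ref{L:Identity}, expand
\begin{gather*}
\frac1{z-x}=\sum_{n\geq0}x^nz^{-n-1},\qquad
\frac1{\psi_p(z)-\psi_p(x)}=\sum_{n\geq0}\psi_p(x)^n\psi_p(z)^{-n-1},
\end{gather*}
and apply $\nu_0$ or $\nu_{r+1}$ to the coefficient of each power of $z$.
The map $\nu_0$ kills the second sum of the lemma, and $\nu_{r+1}$ kills the
first. By \eqref{Eq:Nu} what remains is
\begin{gather*}
\chi_p(z)H_0(z)=\sum_{k=1}^{p-1}\chi_{p-k}(z),\qquad
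\chi_p(z)H_{r+1}(z)=\sum_{k=0}^{p-1}\chi_{p-k}(z)\cdot H_r\big(\psi_p(z)\big).
\end{gather*}
This is \eqref{Eq:Rec}, and \eqref{Eq:Product} follows by induction on $r$.
\end{proof}

\section{Mass, mean and monotonicity}\label{S:Mono}

We now collect what we need to know about a single level.

\subsection{Three properties of \texorpdfstring{$b_{n,r}$}{bnr}}

Put
\begin{gather*}
a_r(n):=\frac{b_{n,r}}{2^n},\qquad
M_r:=(p-1)\Big(\frac{p+1}2\Big)^r=(p-1)\big(p^{2r}\big)^{t_p+1},\qquad
\lambda_r:=\cos\Big(\frac{\pi}{2p^r}\Big).
\end{gather*}

\begin{Theorem}\label{T:Level}
There is a constant $K>0$, depending only on $p$, such that for all $r\in\N$:
\begin{enumerate}
\item $\sum_{n\geq0}a_r(n)=M_r$,
\item $\sum_{n\geq0}n\cdot a_r(n)\leq Kp^{2r}M_r$,
\item $a_r(n+2)\geq\lambda_r^2\cdot a_r(n)$ for all $n\in\N$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The poles of $d(\psi_{p^j})$ are roots of $\chi_{p^{j+1}}$, so they lie in the
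interval $(-2,2)$. By \eqref{Eq:Product}, the series $H_r(z)$ thus converges in
a neighborhood of $z=2$.

\textit{(a).} The sum is $2H_r(2)$. Since $\psi_{p^j}(2)=2$ and
$d(2)=\frac{1+\dots+(p-1)}{p}=\frac{p-1}2$, it equals $M_r$ by
\eqref{Eq:Product}.

\textit{(b).} Consider
\begin{gather*}
\mu_r:=\frac1{M_r}\sum_{n\geq0}(n+1)a_r(n)=-\frac{2H_r'(2)}{H_r(2)}>0.
\end{gather*}
Take the logarithmic derivative of \eqref{Eq:Rec} at $z=2$. As $d=H_0$ and
$\psi_p'(2)=p^2$, we get
\begin{gather*}
\mu_{r+1}=\frac{d(2)}{1+d(2)}\,\mu_0+p^2\mu_r\leq\mu_0+p^2\mu_r.
\end{gather*}
Hence $\mu_r\leq\mu_0(1+p^2+\dots+p^{2r})\leq2\mu_0p^{2r}$, and we can take
$K=2\mu_0$.

\textit{(c).} Call a series in $z^{-1}$ \emph{nonnegative} if all its
coefficients are. For $q\geq1$ the roots of $\psi_q$ are
$2\cos\frac{(2i-1)\pi}{2q}$ with $1\leq i\leq q$. Pairing opposite roots gives
\begin{gather}\label{Eq:Roots}
\frac1{\psi_q(z)}=z^{-q}\prod_{i=1}^{\lceil q/2\rceil}
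\frac1{1-4\cos^2\big(\frac{(2i-1)\pi}{2q}\big)z^{-2}},
\end{gather}
where the last factor is $1$ if $q$ is odd. Every factor is nonnegative. Thus
$1/\psi_q$ is nonnegative, and it stays so when the factor with $i=1$ is
removed.

Now $d(\psi_q)=\sum_{n\geq0}b_{n,0}\,\psi_q^{-n-1}$ is $1/\psi_q$ times a
nonnegative series. By \eqref{Eq:Product}, $H_r$ is therefore $1/\psi_{p^r}$
times a nonnegative series. It follows that $(1-4\lambda_r^2z^{-2})H_r(z)$ is
nonnegative. Its coefficient of $z^{-n-3}$ is $b_{n+2,r}-4\lambda_r^2b_{n,r}$.
\end{proof}

\section{The main theorem}\label{S:Main}

Only Theorem~\ref{T:Level} is used from here on. By (a), (b) and Markov's
inequality, the tails of $a_r$ satisfy
\begin{gather*}\tag{$*$}\label{Eq:Markov}
\sum_{k\geq n}a_r(k)\leq M_r\cdot\min\Big(1,\frac{Kp^{2r}}{n}\Big)
\quad\text{for }n\geq1.
\end{gather*}
Note also that $t_p+1>0$.

\subsection{The upper bound}

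\begin{proof}[Proof of the upper bound in Theorem~\ref{T:Main}]
Let $n\geq1$. By Theorem~\ref{T:Level}(c),
\begin{gather*}
\sum_{k\geq n}a_r(k)\geq a_r(n)\big(1+\lambda_r^2+\lambda_r^4+\cdots\big)
=\frac{a_r(n)}{\sin^2\big(\frac{\pi}{2p^r}\big)}\geq\frac{p^{2r}}3\,a_r(n).
\end{gather*}
Comparing with \eqref{Eq:Markov}, we find
\begin{gather*}
a_r(n)\leq3M_r\cdot\min\big(p^{-2r},K/n\big).
\end{gather*}
Choose $R\in\N$ with $p^{2R}\leq n<p^{2R+2}$. The sequences $M_r$ and
$M_rp^{-2r}$ are geometric, with ratios $\frac{p+1}2\geq\frac32$ and
$\frac{p+1}{2p^2}\leq\frac12$. Hence
\begin{gather*}
\frac{b_n}{2^n}=\sum_{r\geq0}a_r(n)
\leq\frac{3K}n\sum_{r\leq R}M_r+3\sum_{r>R}\frac{M_r}{p^{2r}}
\leq\frac{9KM_R+6M_{R+1}}{n}=(9K+3p+3)\frac{M_R}n.
\end{gather*}
Finally, $M_R\leq(p-1)n^{t_p+1}$ because $p^{2R}\leq n$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T:Main}]
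Put $L:=2Kp^2$. Since every $b_n$ is positive, we may assume $n\geq L$. Choose
$r\geq1$ with
\begin{gather*}
2Kp^{2r}\leq n<Lp^{2r}.
\end{gather*}
By \eqref{Eq:Markov}, at least half of the mass $M_r$ lies in
$\{0,\dots,n-1\}$. So there is some $k<n$ with $a_r(k)\geq M_r/(2n)$. Let
$m\in\{n-1,n\}$ have the parity of $k$. Theorem~\ref{T:Level}(c) gives
\begin{gather*}
a_r(m)\geq\lambda_r^{m-k}a_r(k)\geq\lambda_r^n\cdot\frac{M_r}{2n}.
\end{gather*}
For $0\leq y\leq\pi/4$ we have $\tan y\leq2y$, and so $\cos y\geq e^{-y^2}$ by
integration. Taking $y=\pi/(2p^r)$ shows that
$\lambda_r^n\geq e^{-3n/p^{2r}}\geq e^{-3L}$. Moreover,
$M_r\geq(n/L)^{t_p+1}$ because $p^{2r}>n/L$.

Tensoring a decomposition of $V^{\otimes(n-1)}$ with $V$ shows that
$b_n\geq b_{n-1}$. Altogether,
\begin{gather*}
b_n\geq b_m\geq2^{n-1}a_r(m)\geq
\frac{e^{-3L}}{4L^{t_p+1}}\cdot n^{t_p}\cdot2^n.\qedhere
\end{gather*}
\end{proof}

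\begin{thebibliography}{CEOT}

\bibitem[CEOT]{CEOT}
K.~Coulembier, P.~Etingof, V.~Ostrik and D.~Tubbenhauer.
Fractal behavior of tensor powers of the two dimensional space in prime
characteristic.
In \emph{Modern Algebra, Vol.~1: Representation Theory}, Contemp. Math. 829,
85--138. Amer. Math. Soc., 2025. arXiv:2405.16786.

\bibitem[COT]{COT}
K.~Coulembier, V.~Ostrik and D.~Tubbenhauer.
Growth rates of the number of indecomposable summands in tensor powers.
\emph{Algebr. Represent. Theory} 27 (2024), 1033--1062.

\bibitem[Do]{Do}
S.~Donkin.
On tilting modules for algebraic groups.
\emph{Math. Z.} 212 (1993), 39--60.

\bibitem[Er]{Er}
K.~Erdmann.
Tensor products and dimensions of simple modules for symmetric groups.
\emph{Manuscripta Math.} 88 (1995), 357--386.

\bibitem[Fi]{Fi}
J.~A.~Fill.
The passage time distribution for a birth-and-death chain: strong stationary
duality gives a first stochastic proof.
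\emph{J. Theoret. Probab.} 22 (2009), 543--557.

\bibitem[Ja]{Ja}
J.~C.~Jantzen.
\emph{Representations of algebraic groups}, second edition.
Math. Surveys Monogr. 107. Amer. Math. Soc., 2003.

\bibitem[LS]{LS}
A.~Lahiri and N.-H.~Sheu.
Asymptotics for number of indecomposable components of tensor powers of the
natural $\mathrm{SL}_2$-module in odd characteristic.
Preprint, 2026. arXiv:2609.37706.

\bibitem[La]{La}
M.~J.~Larsen.
Bounds for $\mathrm{SL}_2$-indecomposables in tensor powers of the natural
representation in characteristic $2$.
\emph{Ann. Represent. Theory} 2 (2025), no.~4. arXiv:2405.16015.

\bibitem[Sh]{Sh}
N.-H.~Sheu.
Fractal behavior of tensor powers of tilting modules of $\mathrm{SL}_2$.
Preprint, 2025. arXiv:2512.24317.

\end{thebibliography}

\end{document}
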